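\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of Willems' conjecture for the prime 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
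Malle proved that the squares of the degrees of the irreducible $2$-Brauer
characters of a finite group add up to at least the odd part of its order, as
conjectured by Willems. We give a shorter proof. It keeps Tong-Viet's reduction
to quasi-simple groups, and treats the infinite families by three
constructions: a tensor product with the Steinberg module, the characters of
a single torus, and a staircase partition with lengthened first row. All
estimates for these families can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, let $\IBr(G)$ be the set of irreducible
$p$-Brauer characters of $G$. The squares of their degrees add up to $|G|$ when
$p$ does not divide $|G|$, and to something smaller otherwise. Willems
\cite{Wi05} predicted that the loss is at most the order of a Sylow
$p$-subgroup:

\begin{conjA}[Willems]   \label{conj:W}
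 Every finite group $G$ satisfies
 $$\sum_{\vhi\in\IBr(G)}\vhi(1)^2\ge|G|_{p'}.$$
\end{conjA}

The purpose of this note is to simplify the proof of the main result of
\cite{Ma21}:

\begin{thmA}[Malle]   \label{thm:main}
 For $p=2$, Conjecture~\ref{conj:W} is true for every finite group.
\end{thmA}

For a set $X$ of Brauer characters put $\sigma(X)=\sum_{\theta\in X}\theta(1)^2$.
If $M\unlhd G$ and $X\subseteq\IBr(M)$, let $\IBr(G|X)$ consist of the
$\vhi\in\IBr(G)$ lying over some member of $X$, and put
$\sigma(G|X)=\sigma(\IBr(G|X))$. We omit braces when $|X|=1$. Tong-Viet
\cite{TV20} reduced Conjecture~\ref{conj:W} to the following statement.

\begin{conjA}[Tong-Viet]   \label{conj:TV}
 If $G$ is quasi-simple and $\zeta\in\IBr(Z(G))$, then
 $$\sigma(G|\zeta)\ge|G/Z(G)|_{p'}.$$
\end{conjA}

This statement passes to central quotients of $G$. On factoring out the kernel
of $\zeta$ one obtains its original form, in which $Z(G)$ is a cyclic
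$p'$-group and $\zeta$ is faithful.

Like Malle, we prove Conjecture~\ref{conj:TV} for $p=2$ using the
classification of finite simple groups, and we quote the same finite
verification by Tong-Viet for the sporadic groups and a few others. No result
proved in \cite{Ma21} is used. The work there lies in the infinite families, and
each of its three parts is simplified here.

In defining characteristic, \cite{Ma21} combines Premet's theorem, weight
counting, Steinberg's tensor product theorem and subgroups chosen type by type.
We take one simple quotient of the tensor product of the Steinberg module with
a small module.

In non-defining characteristic, \cite{Ma21} deals with all primes $p$ by means
of characters of central defect. This calls for two tori in each classical
type, a theorem on cyclic blocks, and a list of exceptions. For $p=2$ we drop
the condition on the defect. Then the Coxeter torus works for all groups except
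$\SL_2(q)$ and the Ree groups, which are settled in a few lines.

For alternating groups, \cite{Ma21} uses Fayers' theorem on reductions of spin
characters, Stirling's formula, a computer calculation and a separate check for
$n<120$. We use ordinary characters of symmetric groups that are irreducible
modulo~$2$ by unitriangularity. An elementary induction bounds their degrees
from $n=15$ on.
\medskip

Section~\ref{sec:prel} contains the reduction. Groups of Lie type are treated in
Sections~\ref{sec:def} and~\ref{sec:cross}, and alternating groups in
Section~\ref{sec:alt}, at the end of which we deduce Theorem~\ref{thm:main}.

\section{Preliminaries}   \label{sec:prel}

We include a proof of Tong-Viet's reduction \cite[Prop.~1.1]{TV20}.
Conjecture~\ref{conj:W} is the case $M=1$ of its conclusion.

\begin{prop}   \label{prop:red}
 Assume Conjecture~\ref{conj:TV} for the prime $p$. Let $G$ be a finite group,
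 $M\unlhd G$, and let $X\subseteq\IBr(M)$ be $G$-stable. Then
 $\sigma(G|X)\ge|G:M|_{p'}\,\sigma(X)$.
\end{prop}

\begin{proof}
We use induction on $|G:M|$, the case $G=M$ being trivial. Both sides are
additive over $G$-orbits, so let $X$ be the orbit of $\theta$, with stabiliser
$I$. If $I<G$, the Clifford correspondence \cite[(8.9)]{Na98} and induction give
$$\sigma(G|X)=|G:I|^2\sigma(I|\theta)\ge|G:I|^2|I:M|_{p'}\,\theta(1)^2
  \ge|G:M|_{p'}\,\sigma(X).$$
If $M<L<G$ with $L\unlhd G$, apply induction first to $M\unlhd L$ and $X$, and
then to $L\unlhd G$ and $\IBr(L|X)$.

So let $\theta$ be invariant and $G/M$ simple. Passing to an isomorphic modular
character triple preserves $G/M$ and the ratios $\vhi(1)/\theta(1)$, so by
\cite[(8.28)]{Na98} we may take $M$ to be central. If $|G:M|$ is prime, then $G$
is abelian and $\theta$ has $|G:M|_{p'}$ extensions. Otherwise $G=G'M$, where
$G'$ is quasi-simple with centre $G'\cap M$. Restriction is then a bijection
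from $\IBr(G|\theta)$ to $\IBr(G'|\theta_{G'\cap M})$, and
Conjecture~\ref{conj:TV} applies.
\end{proof}

The finite verification that we need is the following part of
\cite[Prop.~2.1]{TV20} (see also the account in \cite[\S1 and \S3]{Ma21}).

\begin{prop}[Tong-Viet]   \label{prop:spor}
 Conjecture~\ref{conj:TV} is true for the covering groups of the sporadic simple
 groups, for $\tw2F_4(2)'$, and for the triple covers of $\PSU_4(3)$,
 $\Omega_7(3)$ and $G_2(3)$.
\end{prop}

\section{Groups of Lie type in their own characteristic}   \label{sec:def}

In this section and the next, $G=\bG^F$ is quasi-simple, where $\bG$ is a
simply connected simple algebraic group of rank $l$ with $N$ positive roots and
$F$ is a Steinberg endomorphism. We put $Z=Z(G)=Z(\bG)^F$ and define $q$ by
requiring that the maximal unipotent subgroups of $G$ have order $q^N$. The
orders of $G$ and $Z$ are listed in \cite[Tab.~24.1 and~24.2]{MT}.

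For $\zeta=1$ the following argument is that of Willems \cite{Wi05}.

\begin{prop}   \label{prop:def}
 Let $p$ be the characteristic of $\bG$. If $p=2$ or $N\ge3l$, then $G$
 satisfies Conjecture~\ref{conj:TV} at $p$.
\end{prop}

\begin{proof}
We work over $\overline{\mathbb F}_p$. The Steinberg module $\St$ is simple of
dimension $q^N$, and $Z$ acts trivially on it. Let $V\ne0$ be a $G$-module of
least dimension $m$ on which $Z$ acts by $\zeta$, and let $L$ be a simple
quotient of $\St\otimes V$. Then $L$ lies over $\zeta$. As
$\Hom_G(\St,L\otimes V^*)\ne0$, we have $\dim L\ge q^N/m$. The order formulas
give $|G|_{p'}\le q^{N+l}$, so it suffices to show that
$$m^2\le|Z|\,q^{N-l}.$$
This is clear if $\zeta=1$, as then $m=1$. Otherwise $\zeta$ extends to a
non-trivial character of $Z(\bG)$, and so is the central character of a
minuscule module. This is an exterior power of the natural module in type $A$,
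a natural, spin or half-spin module in types $B,C,D$, and of dimension $27$ or
$56$ in types $E_6$, $E_7$. Hence $m\le2^l$, which is enough when $N\ge3l$.

If $N<3l$, then $\bG$ has type $B_2$ or $A_l$ with $l\le4$. For $p=2$ and
$Z\ne1$ this leaves $\SL_n(q)$ and $\SU_n(q)$ with $n\in\{3,5\}$ and $q\ge4$.
For $n=3$ we have $m^2\le9<3q$, and for $n=5$ we have $m^2\le4^4<q^6$.
\end{proof}

\begin{rem}
 We have $N\ge3l$ in types $B_l,C_l$ with $l\ge3$ and $D_l$ with $l\ge4$. So the
 proposition also covers the symplectic and spin groups that were left open for
 odd $p$ in \cite[\S3]{Ma21}.
\end{rem}

\section{Groups of Lie type in odd characteristic}   \label{sec:cross}

From now on $p=2$. In this section $\bG$ has odd characteristic $r$. For an
$F$-stable maximal torus $\bT$ of $\bG$ we put
$$T=\bT^F,\qquad W_T=N_G(\bT)/T,\qquad e=|W_T|,\qquad \Delta=|G:T|_{r'}.$$
A character $\theta\in\Irr(T)$ is \emph{in general position} if its stabiliser
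in $W_T$ is trivial. In that case the Deligne--Lusztig character
$\chi_\theta=\pm R_\bT^\bG(\theta)$, with a sign independent of $\theta$, is
irreducible of degree $\Delta$ and lies over $\theta_Z$. Two such characters
agree only if the corresponding $\theta$ are $W_T$-conjugate. Moreover,
$\chi_\theta(g)$ is a linear combination, with coefficients independent of
$\theta$, of the values $\theta(y)$ at the $y\in T$ conjugate to the semisimple
part of $g$. For these facts see \cite[Thms.~4.2, 6.8 and~7.1]{DL76}.

The next lemma is known, and much stronger results are due to Brou\'e
\cite{Br90}. We give a direct proof.

\begin{lem}   \label{lem:DL}
 If $\theta\in\Irr(T)$ has odd order and is in general position, then
 $\chi_\theta$ is irreducible modulo~$2$. Different $W_T$-orbits of such
 $\theta$ give different Brauer characters.
\end{lem}

\begin{proof}
Let $\eta$ run over the $|T|_2$ characters of $T$ of $2$-power order. All
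$\theta\eta$ have odd part $\theta$, so they are in general position and
pairwise non-conjugate. As $r$ is odd, $g\in G$ has odd order if and only if its
semisimple part has. Hence $\chi_{\theta\eta}(g)=\chi_\theta(g)$ if $g$ has odd
order, and $\sum_\eta\chi_{\theta\eta}(g)=0$ otherwise. The central idempotents
of the $\chi_{\theta\eta}$ therefore add up to
$$\frac{\Delta\,|T|_2}{|G|}\sum_{g\text{ of odd order}}\chi_\theta(g^{-1})\,g.$$
This has $2$-integral coefficients, so the $\chi_{\theta\eta}$ form a union of
$2$-blocks \cite[(3.9)]{Na98}. An irreducible Brauer character is an integral
combination of the reductions of the ordinary characters in its block
\cite[(3.16)]{Na98}. Here all these reductions equal that of $\chi_\theta$,
which is thus irreducible. Different orbits give disjoint unions of blocks.
\end{proof}

We count these characters with the help of an auxiliary prime, a device also
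used in \cite[\S4]{Ma21}.

\begin{lem}   \label{lem:crit}
 The group $G$ satisfies Conjecture~\ref{conj:TV} at $2$ if $\bT$ can be chosen
 such that:
 \begin{enumerate}
  \item[\rm(a)] for some odd prime $z>e$ dividing $|T|$ but not $|Z|$, all
   characters of $T$ of order divisible by $z$ are in general position; and
  \item[\rm(b)] $\Delta\cdot\Delta_2\ge(e+1)q^N$, where $\Delta_2$ is the
   $2$-part of $\Delta$.
 \end{enumerate}
\end{lem}

\begin{proof}
View $\zeta$ as a character of $Z$ of odd order. It has $|T:Z|_{2'}$ extensions
of odd order to $T$. Their $z$-parts are equally distributed over the Sylow
$z$-subgroup of $\Irr(T)$, so the proportion in general position is at least
$1-1/z\ge e/(e+1)$. These fall into at least $|T:Z|_{2'}/(e+1)$ orbits under
$W_T$. By Lemma~\ref{lem:DL} and~(b),
\[\sigma(G|\zeta)\ge\frac{|T:Z|_{2'}\,\Delta^2}{e+1}
  \ge|T:Z|_{2'}\,\Delta_{2'}\,q^N=|G/Z|_{2'}.\qedhere\]
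\end{proof}

\begin{thm}   \label{thm:cross}
 If $\bG$ has odd characteristic, then $G$ satisfies Conjecture~\ref{conj:TV}
 at~$2$.
\end{thm}

\begin{proof}
For $\SL_2(q)$, $q\ge5$, take the torus of order $q\pm1\equiv2\pmod4$. For
${}^2G_2(q^2)$, $q^2\ge27$, take the torus of order $q^2-1$. In both cases
$|T|>2$ is twice an odd number, and $W_T$ has order~$2$ and inverts $T$. So (a)
holds for any odd prime dividing $|T|$. Further, $\Delta=q^N\pm1$ is divisible
by~$4$, so $\Delta\cdot\Delta_2\ge4(q^N-1)>3q^N$.

In all other cases $q\ge3$ is an odd integer, and we let $\bT$ be a Coxeter
torus. Thus $F$ acts on the character group of $\bT$ as $qc$, with $c$ a
(twisted) Coxeter element. Let $\delta\in\{1,2,3\}$ be the order of the graph
automorphism induced by $F$. By Springer \cite[\S7]{Sp74} (see also
\cite[\S2.1]{Du12}), $c$ has order $h=\delta e$, the group $W_T$ is generated
by $c^\delta$, and the cyclotomic value $\Phi_h(q)$ divides $|T|$. The standard
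values of $|T|$ and $e$ are recalled in Table~\ref{tab:cox}.

\begin{table}[ht]
\caption{Coxeter tori ($l\ge2$, and $l\ge4$ in types $D_l$, $\tw2D_l$)}
\label{tab:cox}
\small\renewcommand{\arraystretch}{1.25}
$$\begin{array}{l|ccc}
 G& |T|& e& \Delta\\ \hline
 A_l& (q^{l+1}-1)/(q-1)& l+1& \prod_{i=1}^l(q^i-1)\\
 \tw2A_l,\ l\text{ even}& (q^{l+1}+1)/(q+1)& l+1& \prod_{i=1}^l(q^i-(-1)^i)\\
 \tw2A_l,\ l\text{ odd}& q^l+1& l& (q^{l+1}-1)\prod_{i=2}^{l-1}(q^i-(-1)^i)\\
 B_l,\ C_l& q^l+1& 2l& (q^l-1)\prod_{i=1}^{l-1}(q^{2i}-1)\\
 D_l& (q^{l-1}+1)(q+1)& 2l-2&
   (q-1)(q^{l-1}-1)(q^l-1)\prod_{i=2}^{l-2}(q^{2i}-1)\\
 \tw2D_l& q^l+1& l& \prod_{i=1}^{l-1}(q^{2i}-1)
\end{array}$$
$$\begin{array}{c|ccccccc}
 G& G_2& \tw3D_4& F_4& E_6& \tw2E_6& E_7& E_8\\ \hline
 |T|& \Phi_6& \Phi_{12}& \Phi_{12}& \Phi_3\Phi_{12}& \Phi_{18}&
   \Phi_2\Phi_{18}& \Phi_{30}\\
 e& 6& 4& 12& 12& 9& 18& 30
\end{array}$$
\end{table}

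As $q$ is odd and $h\ge3$, Zsigmondy's theorem provides a prime $z$ modulo
which $q$ has order $h$. Then $z>h$ and $z$ divides $\Phi_h(q)$. It does not
divide $q^2-1$, which is a multiple of $|Z|$. Since $F^\delta$ is trivial on
$T$, some generator of $W_T$ acts on $T$ as the $q^\delta$-th power map. If $z$
divides the order of $\theta\in\Irr(T)$, the conjugates $\theta^{q^{\delta i}}$,
$0\le i<e$, are distinct. This proves (a).

For (b) we show that $\Delta>q^N/2$ and $\Delta_2\ge2(e+1)$. We have
$|G|_{r'}=\prod_{i=1}^l(q^{d_i}-\epsilon_i)$, where the $\epsilon_i$ are roots
of unity and the $d_i\ge2$ are the degrees of the Weyl group, with sum $N+l$.
The $d_i$ are distinct, except that $l$ occurs twice in type $D_l$ with $l$
even. Hence
$$\frac{|G|_{r'}}{q^{N+l}}\ge1-\sum_{i=1}^l3^{-d_i}
  \ge1-\frac16-\frac1{81}>\frac34.$$
Each $|T|$ in the table is a polynomial in $q$ of degree $l$ with coefficients
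at most~$1$. So $|T|<\frac32q^l$, and $\Delta>q^N/2$ follows.

Finally, each $q^i\pm1$ is even and each $q^{2i}-1$ is divisible by~$8$. For
classical types the last column of the table thus gives
$\Delta_2\ge2^{l+2}\ge2(2l+1)\ge2(e+1)$. For exceptional types $(q^2-1)^2$
divides $\Delta$, so $\Delta_2\ge64>2(e+1)$.
\end{proof}

\section{The alternating groups}   \label{sec:alt}

For $k\ge1$ and $j\ge0$ put $t_k=k(k+1)/2$ and $m=t_k+2j$. Let $\chi_{k,j}$ be
the irreducible character of $\fS_m$ labelled by
$$\la_{k,j}=(k+2j,\,k-1,\,k-2,\ldots,1).$$
The following is an easy case of the results on irreducible Specht modules in
\cite{JM79}.

\begin{lem}   \label{lem:irr}
 The character $\chi_{k,j}$ is irreducible modulo~$2$.
\end{lem}

\begin{proof}
The partition $\la=\la_{k,j}$ is $2$-regular with $2$-core $\la_{k,0}$. Its
Specht module has the composition factor $D^\la$ once, and any other factor is a
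$D^\mu$ where $\mu$ has the same $2$-core and strictly dominates $\la$
\cite[12.2 and~21.11]{Ja78}. But $\la$ dominates every partition of $m$ whose
diagram contains $\la_{k,0}$.
\end{proof}

\begin{lem}   \label{lem:deg}
 Put $f_{k,j}=2^m\chi_{k,j}(1)^2/m!$. If $k\ge5$ and $2j\le k$, then
 $$f_{k,j}\ge t_{k+1}(t_{k+1}-1).$$
\end{lem}

\begin{proof}
We have $f_{k,j}=2^mm!/H_{k,j}^2$, where $H_{k,j}$ is the product of the hook
lengths of $\la_{k,j}$. The hook lengths in the first row are $1,2,\ldots,2j$
and $2j+1,2j+3,\ldots,2j+2k-1$. Therefore
$$\frac{H_{k,0}}{H_{k-1,0}}=\prod_{i=1}^k(2i-1)\qquad\text{and}\qquad
  \frac{H_{k,j}}{H_{k,0}}=\prod_{i=1}^j2i\,(2k+2i-1).$$
By the inequality of arithmetic and geometric means, the last product is at most
$(j+1)^j(2k+j)^j$. Since $(j+1)(2k+j)\le\frac54k(k+2)\le3t_k$, we get
$$f_{k,j}/f_{k,0}\ge(2t_k)^{2j}/(3t_k)^{2j}=(4/9)^j.$$
As $t_{k+1}(t_{k+1}-1)=k(k+1)(k+2)(k+3)/4$, it remains to prove
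$$f_{k,0}\ge(9/4)^{\lfloor k/2\rfloor}\,k(k+1)(k+2)(k+3)/4.\eqno{(*)}$$
For $k=5$ we have $H_{5,0}=4465125$ and $\chi_{5,0}(1)=292864$. So
$f_{5,0}=2^{15}\cdot292864/4465125>2149$, while the right-hand side is
$2126.25$.

Let $k\ge6$. From $k-1$ to $k$ the right-hand side of $(*)$ grows by a factor of
at most $\frac94\cdot\frac{k+3}{k-1}<5$. On the left, with $x_i=k+1-2i$,
$$\frac{f_{k,0}}{f_{k-1,0}}=\prod_{i=1}^k\frac{k^2-k+2i}{(2i-1)(2k+1-2i)}
  =\prod_{i=1}^k\frac{k^2+1-x_i}{k^2-x_i^2}.$$
Every factor exceeds~$1$, and those for $i=1$ and $i=k$ exceed $(k-1)/2\ge5/2$.
So the product exceeds~$5$, and $(*)$ follows by induction.
\end{proof}

\begin{thm}   \label{thm:alt}
 Every covering group of $\fA_n$, $n\ge5$, satisfies Conjecture~\ref{conj:TV}
 at~$2$.
\end{thm}

\begin{proof}
We may assume that the centre has odd order, so the group is $\fA_n$, $3.\fA_6$
or $3.\fA_7$.

Let $n\ge10$. Choose $k$ with $t_k\le n<t_{k+1}$, and put
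$j=\lfloor(n-t_k)/2\rfloor$. Then $2j\le k$ and $m\in\{n-1,n\}$. By
Lemma~\ref{lem:irr}, $\fS_m$, and hence also $\fS_n$, has an irreducible Brauer
character of degree at least $\chi_{k,j}(1)$. Its restriction to $\fA_n$ is
irreducible or the sum of two distinct irreducibles of equal degree. So it is
enough to show that $\chi_{k,j}(1)^2\ge2\,(n!)_{2'}$.

If $s$ is the sum of the binary digits of $n$, then
$(n!)_2=2^{n-s}\ge2^n/(n+1)$. For $n\ge15$, Lemma~\ref{lem:deg} now gives
$$\chi_{k,j}(1)^2=f_{k,j}\,\frac{m!}{2^m}\ge(n+1)n\,\frac{(n-1)!}{2^{n-1}}
  \ge2\,(n!)_{2'}.$$
For $10\le n\le14$ we have $k=4$, and the degrees for $j=0,1,2$ are $768$,
$5632$ and $23296$. Their squares exceed twice $(11!)_{2'}=155925$,
$(13!)_{2'}=6081075$ and $(14!)_{2'}=42567525$, respectively.

The groups $\fA_5\cong\SL_2(4)$, $\fA_6\cong\PSL_2(9)$ and $\fA_8\cong\SL_4(2)$
have been treated above. The Steinberg character of $\fA_8$ shows that $\fA_9$
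has an irreducible Brauer character of degree at least $64$, and
$64^2>2835=|\fA_9|_{2'}$. Finally, $3.\fA_6$, $\fA_7$ and $3.\fA_7$ have
irreducible Brauer characters of degree $9$, $20$ and $24$, respectively, over
each faithful character of the centre \cite{JLPW}, while $|\fA_6|_{2'}=45$ and
$|\fA_7|_{2'}=315$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:red} it suffices to prove Conjecture~\ref{conj:TV} at
$2$ for quasi-simple groups with cyclic centre of odd order. By the
classification and the known Schur multipliers \cite[\S24.2]{MT}, such a group
is a central quotient of a quasi-simple group $\bG^F$ as in
Section~\ref{sec:def}, a covering group of an alternating group, or one of the
groups in Proposition~\ref{prop:spor}. The first case is covered by
Proposition~\ref{prop:def} and Theorem~\ref{thm:cross}, and the second by
Theorem~\ref{thm:alt}.
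\end{proof}

\end{document}
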